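\documentclass[12pt]{article}

\usepackage{amsmath,enumerate,amsfonts,amssymb,amsthm}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\Snn{{\mathcal{S}^{n \times n}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\begin{document}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\title{Ricci curvature measures for uniform limits of $\sigma_k$-admissible metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a sequence of smooth Riemannian metrics, whose Schouten tensors lie in the positive or the negative G\aa rding cone of order $k \geq 2$, converges uniformly to a continuous metric. We prove that the Ricci tensors converge as measures, and that their limit depends only on the limit metric. No bound on the sectional curvature is assumed, and the statement is false for $k = 1$. For the scalar curvature, the conclusion holds for every pointed invariant convex cone of Ricci tensors which excludes $\mathbb{S}^2 \times \RR^{n-2}$ and $\mathbb{H}^2 \times \RR^{n-2}$.
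\end{abstract}

\section{Introduction}

We show in this paper that the Ricci tensor, regarded as a measure, is continuous under uniform convergence of metrics which are admissible for the $\sigma_k$-curvature, $k \geq 2$.

Let $n \geq 3$ and let $\Snn$ be the space of symmetric $n \times n$ matrices. For $1 \leq k \leq n$, let $\sigma_k(A)$ be the $k$-th elementary symmetric function of the eigenvalues of $A$, and
\[
\overline\Gamma_k := \{A \in \Snn : \sigma_1(A) \geq 0, \ldots, \sigma_k(A) \geq 0\}.
\]
A symmetric $2$-tensor on a Riemannian manifold $(M^n,g)$ is said to belong to an $O(n)$-invariant subset of $\Snn$ if its matrices in $g$-orthonormal frames do. We write $\Rm_g$, $\Ric_g$, $R_g$ and $dv_g$ for the curvature tensor, the Ricci tensor, the scalar curvature and the volume measure, and
\[
A_g = \frac{1}{n-2}\Big(\Ric_g - \frac{R_g}{2(n-1)}\,g\Big)
\]
for the Schouten tensor. The conditions $A_g \in \overline\Gamma_k$ and $A_g \in -\overline\Gamma_k$ describe the admissible metrics for the $\sigma_k$-Yamabe problems of positive and negative type; see \cite{CGY, GV, Viac}. For $k = 1$ they only prescribe the sign of $R_g$.

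Let $g_i$ be smooth metrics converging locally uniformly to a continuous metric $g$. We ask whether the curvatures of $g_i$ converge, and whether their limit is an invariant of $g$. On surfaces, the curvature measures converge as soon as their total variations are bounded, and this is the basis of Alexandrov's theory \cite[Chapter VII]{AZ}. In higher dimensions, Cheeger, M\"uller and Schrader \cite{CMS} proved convergence of the Lipschitz--Killing curvatures for fat piecewise flat approximations of a smooth metric. Lebedeva and Petrunin \cite{LP} proved weak convergence of the whole curvature tensor for non-collapsing sequences with a lower bound on the sectional curvature. As far as we know, it has remained open whether a one-sided condition on the Ricci tensor alone can replace the bound on the sectional curvature. We answer this question for all the cones $\pm\overline\Gamma_k$.

We say that tensor-valued measures converge weakly if, in every chart, their components have locally uniformly bounded total variation and converge against compactly supported continuous functions.

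\begin{thm}[Existence of the Ricci measure]\label{thm:main}
Let $n \geq 3$, $2 \leq k \leq n$ and $\kappa \in \RR$. Let $g_i$ be smooth metrics on an $n$-manifold $M$, converging locally uniformly to a continuous metric $g$. Assume that
\[
A_{g_i} + \kappa g_i \in \overline\Gamma_k \text{ for all } i, \qquad \text{or} \qquad A_{g_i} + \kappa g_i \in -\overline\Gamma_k \text{ for all } i.
\]
Then $\Ric_{g_i}\,dv_{g_i}$ converges weakly to a tensor-valued Radon measure which depends only on $g$. On any open set where $g$ is smooth, this measure is $\Ric_g\,dv_g$.
\end{thm}

\begin{rem}
The metrics need not be complete or conformal to one another, and the local $L^1$ bound on $\Ric_{g_i}$ is part of the conclusion. The hypothesis does not involve the Weyl tensor. It implies a lower sectional curvature bound, as in \cite{LP}, only for $n = 3$ and the positive cones. The range $k \geq 2$ is optimal: for $k = 1$, the theorem fails with either sign (Example \ref{ex:k=1}).
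\end{rem}

\begin{cor}\label{cor:main}
In the setting of Theorem \ref{thm:main}, suppose that $g$ is smooth.
\begin{enumerate}[(a)]
\item If $M$ is closed, then $\int_M R_{g_i}\,dv_{g_i} \to \int_M R_g\,dv_g$.
\item If $A_{g_i} \in \overline\Gamma_k$, then $A_g \in \overline\Gamma_k$ and, for all $0 \leq \phi \in C_c(M)$,
\[
\int_M \phi\,\sigma_k^{1/k}(A_g)\,dv_g \geq \limsup_{i \to \infty} \int_M \phi\,\sigma_k^{1/k}(A_{g_i})\,dv_{g_i}.
\]
The same is true with $-A$ in place of $A$.
\end{enumerate}
\end{cor}

Much work has been done on the related question of whether a curvature \emph{inequality} survives uniform convergence. Gromov \cite{Gromov} proved this for lower bounds on the scalar curvature, and Bamler \cite{Bamler} gave a proof by Ricci flow. See \cite{BG, HL, Lee, MY} for extensions and quantitative versions, \cite{Richard} for certain cones preserved by the Ricci flow, and \cite{Lohkamp} for the failure of upper bounds on the scalar curvature. Preservation of an inequality does not give convergence of the curvature, as Example \ref{ex:k=1} shows. For other constructions of Ricci measures see \cite{Lott}, and for curvature measures along the Ricci flow of singular surfaces see \cite{FR}.

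We deduce Theorem \ref{thm:main} from a result for general cones. Let $\Pi \in \Snn$ be an orthogonal projection of rank two. Then $\Pi$ and $-\Pi$ are the Ricci tensors of $\mathbb{S}^2 \times \RR^{n-2}$ and $\mathbb{H}^2 \times \RR^{n-2}$. Let $K \subset \Snn$ be a closed convex $O(n)$-invariant cone such that, for some $\iota \in \{1,-1\}$ and $\Lambda > 0$,
\begin{equation}\label{Eq:K1}
|S| \leq \Lambda\,\iota \tr S \quad \text{for all } S \in K,
\end{equation}
and
\begin{equation}\label{Eq:K2}
\Pi \notin K \quad \text{and} \quad -\Pi \notin K.
\end{equation}
Set $G(S) := \frac12 (\tr S)\,I - S$, so that $G(\Ric)$ is the Einstein tensor up to sign. We will sometimes also assume that
\begin{equation}\label{Eq:K3}
\iota\,G(S) \geq 0 \quad \text{for all } S \in K.
\end{equation}

\begin{thm}[General cones]\label{thm:cone}
Let $K$ satisfy \eqref{Eq:K1} and \eqref{Eq:K2}, and let $\kappa \in \RR$. Let $g_i$ be smooth metrics on $M^n$, $n \geq 3$, with $\Ric_{g_i} + \kappa g_i \in K$, converging locally uniformly to a continuous metric $g$.
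\begin{enumerate}[(a)]
\item The measures $|\Ric_{g_i}|\,dv_{g_i}$ are locally uniformly bounded, and $R_{g_i}\,dv_{g_i}$ converges weakly.
\item If $K$ also satisfies \eqref{Eq:K3}, then $\Ric_{g_i}\,dv_{g_i}$ converges weakly.
\end{enumerate}
The limits depend only on $g$. On any open set where $g$ is smooth, they are $R_g\,dv_g$ and $\Ric_g\,dv_g$.
\end{thm}

For instance, part (a) applies to the pinching conditions $\Ric \geq cRg \geq 0$ and $\Ric \leq cRg \leq 0$, for any $c > 0$. We do not settle the convergence problem for cones containing $\Pi$, such as the cone of non-negative Ricci tensors.

Following Bamler \cite{Bamler}, we regularize by the Ricci--DeTurck flow, using the theory of Simon \cite{Simon} and Koch and Lamm \cite{KL}. The flow is not known to preserve $K$, and the standard bound $|\Rm| \leq C\epsilon/t$ is not integrable at $t = 0$. Our main estimate says that the space-time integral of $|\Rm|^2$ is nevertheless at most $C\epsilon$ times the initial integral of $|\Ric|$, up to terms which vanish for short times. The reason is as follows. At a scale where the flow does not decrease $\int |\Ric|$, the Ricci tensor is nearly a scalar multiple of a constant matrix. If this matrix lies in $K$, the Bianchi identity forces the scalar to depend on one variable only, and such a profile carries little energy. The use of a differential constraint on a blow-up with constant direction is familiar from the theory of measures satisfying linear equations; see \cite{DR}. To control the region where the Ricci tensor has left $K$, we integrate against an exponential weight with a large parameter.

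Section \ref{Sec:Prelim} collects the facts about the flow that we use. The energy estimate is proved in Section \ref{Sec:Energy}. In Section \ref{Sec:Transport} we compare the curvature of a metric with that of its regularization. Section \ref{Sec:Proofs} contains the proofs of the results above and the counterexample for $k = 1$.

\section{Preliminaries}\label{Sec:Prelim}

Let $\TT = \RR^n/(8\mathbb{Z})^n$, with its flat metric $\delta$. Balls are Euclidean, and $B_r = B(0,r)$. The Ricci--DeTurck flow is
\begin{equation}\label{Eq:RDT}
\partial_t g = -2\Ric + \mathcal{L}_X g, \qquad X^c = g^{ab}\Gamma^c_{ab}.
\end{equation}
Norms, $\nabla$, $\Delta$ and $dv$ refer to $g(t)$. Unless another measure is displayed, single integrals are taken with respect to $dv$ and double integrals with respect to $dv\,dt$.

\begin{enumerate}[(i)]
\item\label{P1} If $\epsilon$ is small and $g(0)$ is a continuous metric on $\TT$ with $|g(0) - \delta| \leq \epsilon$, then \eqref{Eq:RDT} has a canonical solution for $t > 0$, and
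\begin{equation}\label{Eq:KL}
|\partial^j (g(t) - \delta)| \leq C(n,j)\,\epsilon\,t^{-j/2}, \qquad j \geq 0.
\end{equation}
If the initial metrics converge uniformly, the solutions converge smoothly on compact subsets of $\{t > 0\}$. If $g(0)$ is smooth, the solution is smooth up to $t = 0$, and we call it an \emph{$\epsilon$-flow}. See \cite[Theorem 4.3]{KL}, applied to periodic data, and also \cite[Lemma 2]{Bamler}. In particular,
\begin{equation}\label{Eq:RmBound}
|X| \leq C\epsilon\,t^{-1/2}, \qquad |\nabla^j \Rm| \leq C(n,j)\,\epsilon\,t^{-1-j/2}.
\end{equation}

\item\label{P2} Up to the diffeomorphisms generated by $-X$, a solution of \eqref{Eq:RDT} is a Ricci flow. Let $D_t$ be Uhlenbeck's time derivative \cite{Ham}: $D_t = \partial_t - X$ on functions, $D_t\alpha = \partial_t\alpha - \mathcal{L}_X\alpha + \Ric(\alpha)$ on $1$-forms, and $D_t g = 0$. Put $\Box = D_t - \Delta$. On functions, $\Box = \partial_t - g^{ab}\partial_a\partial_b$. The standard evolution equations give, with $C_0 = C_0(n)$,
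\begin{gather*}
\Box R = 2|\Ric|^2, \qquad |\Box \Ric| \leq C_0|\Rm|^2,\\
\Box |\Rm|^2 \leq -2|\nabla \Rm|^2 + C_0|\Rm|^3.
\end{gather*}

\item\label{P3} The formal adjoint of $\Box$ on functions is $\Box^* = -D_t - \Delta + R$:
\begin{equation}\label{Eq:IBP}
\Big[\int u\,w\Big]_{t_1}^{t_2} = \int_{t_1}^{t_2}\!\!\int \big(w\,\Box u - u\,\Box^* w\big).
\end{equation}
This remains true if $w$ is smooth, $u$ is Lipschitz and $\Box u$ is a measure.

\item\label{P4} Fix a cone $K$ satisfying \eqref{Eq:K1}, \eqref{Eq:K2} and a constant $\kappa$. Along an $\epsilon$-flow, set
\[
\Sigma := \Ric + \kappa g, \qquad F := \dist(\Sigma, K).
\]
If $\Phi$ is a convex, $1$-Lipschitz, $O(n)$-invariant function on $\Snn$, then $\Box\Phi(\Sigma) \leq C_0|\Rm|^2$ in the sense of distributions. For smooth $\Phi$ this is the chain rule, and the general case follows by radial mollification. Hence
\begin{equation}\label{Eq:Diss}
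\Box F \leq C_0|\Rm|^2, \qquad \mathcal{D} := \big(C_0|\Rm|^2 - \Box|\Sigma|\big)\,dv\,dt \geq 0,
\end{equation}
and $\mathcal{D}$ is a Radon measure.
\end{enumerate}

Condition \eqref{Eq:K2} enters only through the next lemma.

\begin{lem}\label{lem:alg}
If $P \in K \setminus \{0\}$, then $\dim\ker G(P) \leq 1$.
\end{lem}

\begin{proof}
By \eqref{Eq:K1}, $r := \tr P \neq 0$. Suppose that $P = \frac r2 I$ on a $2$-plane $E$. Then $P$ preserves $E^\perp$ and has trace zero there. Averaging $P$ over the orthogonal group of $E^\perp$, we find that $\frac r2 \Pi \in K$. This contradicts \eqref{Eq:K2}.
\end{proof}

\section{The energy estimate}\label{Sec:Energy}

From now on, $C$ denotes constants depending only on $n$ and $K$, and further dependence is shown by a subscript. Fix $\zeta \in C_c^\infty(B_2)$ with $0 \leq \zeta \leq 1$ and $\zeta = 1$ on $B_1$, and let $\chi = \zeta^{12}$. For an $\epsilon$-flow and a number $N \geq 16$, put
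\begin{equation}\label{Eq:momega}
m(t) := \int |\Sigma(t)|\,\chi, \qquad \omega(\tau) := \tau^{1/4} + \int_{\tau/(4N)}^{\tau}\int |\Rm|^2\chi.
\end{equation}

\begin{thm}[Energy estimate]\label{thm:energy}
There exist $N$, $\epsilon_0 > 0$ and $C$, depending only on $n$ and $K$, with the following property. Let $\epsilon \leq \epsilon_0$ and $|\kappa| \leq 1$, and consider an $\epsilon$-flow with $\Sigma(0) \in K$ in $B_2$. Then, for $0 < \tau \leq \epsilon^4$ and $m_* = \min\{m(0), m(\tau)\}$,
\begin{align}
\sup_{0 \leq t \leq \tau} m(t) + \int_{\{0 < t < \tau\}} \chi\,d\mathcal{D} &\leq C\big(m_* + \omega(\tau)\big), \label{Eq:Mass}\\
\int_0^\tau\!\!\int |\Rm|^2\chi &\leq C\big(\epsilon\,m_* + \omega(\tau)\big). \label{Eq:Energy}
\end{align}
\end{thm}

\subsection{An inequality at one scale}

For $x \in \RR^n$ and $h > 0$, consider the cylinders
\begin{equation}\label{Eq:Cyl}
Q' = B(x,\sqrt{Nh}) \times (h,2h), \qquad Q = B(x,4\sqrt{Nh}) \times (h/4,\,4Nh).
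\end{equation}
The next lemma makes no assumption on the curvature at time $0$.

\begin{lem}\label{lem:scale}
There is $C_1 = C_1(n)$ such that, for each $N \geq 16$, there are $\epsilon_N > 0$ and $C_N$ with the following property. Every $\epsilon$-flow with $\epsilon \leq \epsilon_N$, lifted to $\RR^n$, satisfies
\[
\iint_{Q'} |\Rm|^2 \leq \frac{C_1}{\sqrt N}\iint_Q |\Rm|^2 + C_N\Big(\iint_Q (F^2 + \kappa^2) + \epsilon\,\mathcal{D}(Q)\Big)
\]
for all $\kappa$, $x$ and $h$.
\end{lem}

\begin{proof}
The inequality and the bounds \eqref{Eq:KL} are invariant under translations and parabolic rescaling, provided that $\kappa$ is rescaled like a curvature. Thus we may take $x = 0$ and $h = 1$.

Suppose that the assertion fails for some $N$. Then there are flows $g_j$ and constants $\kappa_j$, with $\epsilon_j \to 0$, which violate the inequality with $C_N = j$. Let $\lambda_j^2 = \iint_Q |\Rm_j|^2$. By \eqref{Eq:RmBound}, $0 < \lambda_j \leq C(n,N)\,\epsilon_j$. Therefore
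\begin{equation}\label{Eq:Small}
\lambda_j \to 0, \qquad \lambda_j^{-2}\iint_Q (F_j^2 + \kappa_j^2) \to 0, \qquad \frac{\mathcal{D}_j(Q)}{\lambda_j} \leq \frac{\lambda_j}{j\,\epsilon_j} \to 0.
\end{equation}
The components of $\Rm_j/\lambda_j$ are bounded in $L^2(Q)$. By \eqref{Eq:KL}, they solve linear parabolic systems whose coefficients converge smoothly to those of the heat equation. A subsequence therefore converges smoothly on compact subsets of $Q$. The limit $U$ is a field of algebraic curvature tensors which solves the Euclidean heat equation and the second Bianchi identity, and
\begin{equation}\label{Eq:Ulim}
\iint_Q |U|^2 \leq 1, \qquad \iint_{Q'} |U|^2 \geq \frac{C_1}{\sqrt N}.
\end{equation}
Let $S_{bd} = \sum_a U_{abad}$ and $\rho = |S|$. By \eqref{Eq:Small}, we have $\Sigma_j/\lambda_j \to S$, and $S$ takes values in $K$. By \eqref{Eq:Diss} and \eqref{Eq:Small}, $\rho$ also solves the heat equation in the sense of distributions, and so it is smooth.

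\medskip
\noindent{\bf Claim.} There are a constant matrix $P$ with $|P| \leq 1$ and a unit vector $e$ such that $S = \rho P$ and $\rho = \rho(x \cdot e, t)$.

\medskip
We may assume that $\rho \not\equiv 0$. By the strong maximum principle, $\{\rho > 0\} = Q \cap \{t > t_0\}$ for some $t_0$. On this set, let $P = S/\rho$. Then
\[
0 = (\partial_t - \Delta)\rho = -\rho\,|\nabla P|^2.
\]
So $P$ is independent of $x$. Since both $\rho$ and $\rho P$ solve the heat equation, $P$ is also independent of $t$. The contracted Bianchi identity reads $G(P)\nabla\rho = 0$, and the claim follows from Lemma \ref{lem:alg}.

\medskip
Write $L = \sqrt N$, $y = x \cdot e$ and $a = \int_{-2L}^{2L} \rho(y,3)\,dy$. For $|y| \leq L$ and $1 < t < 2$, the parabolic Harnack inequality gives
\[
\rho(y,t) \leq C(n)\int_{y-1}^{y+1} \rho(y',3)\,dy'.
\]
Hence $\int_1^2\int_{-L}^L \rho^2\,dy\,dt \leq C(n)\,a^2$. On the other hand, comparison with the Dirichlet heat kernel of $(-3L,3L)$ gives $\rho(y,t) \geq c\,a/L$ for $|y| \leq L$ and $N < t < 2N$, where $c > 0$ is absolute. Hence $\int_N^{2N}\int_{-L}^L \rho^2\,dy\,dt \geq c^2La^2$. Integrating in the remaining variables, we obtain
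\begin{equation}\label{Eq:1D}
\iint_{Q'} \rho^2 \leq \frac{C(n)}{\sqrt N}\iint_Q \rho^2 \leq \frac{C(n)}{\sqrt N}.
\end{equation}

It remains to pass from $S$ to $U$. The second Bianchi identity implies
\[
\partial_t U_{abcd} = \Delta U_{abcd} = \partial_a\partial_c S_{bd} + \partial_b\partial_d S_{ac} - \partial_a\partial_d S_{bc} - \partial_b\partial_c S_{ad}.
\]
Since $\partial_t\rho = \partial_y^2\rho$, the tensor
\[
W_{abcd} = U_{abcd} - \rho\,\big(e_ae_cP_{bd} + e_be_dP_{ac} - e_ae_dP_{bc} - e_be_cP_{ad}\big)
\]
does not depend on $t$. Thus $\iint_{Q'} |W|^2 \leq N^{-1}\iint_Q |W|^2 \leq C(n)/N$. Together with \eqref{Eq:1D}, this gives $\iint_{Q'} |U|^2 \leq C(n)/\sqrt N$, which contradicts \eqref{Eq:Ulim} if $C_1 > C(n)$.
\end{proof}

\subsection{An exponential weight}

Assume that $|\kappa| \leq 1$ and $\tau \leq \epsilon^4$. For a parameter $\beta \geq 2n$, let $v$ be the solution on $\TT \times [0,\tau]$ of the linear problem
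\[
\Box^* v = Vv, \qquad v(\cdot,\tau) = 1, \qquad \text{where } V := \beta\sqrt{1 + |\Sigma|^2}.
\]
The next lemma shows that $v$ varies slowly at every scale.

\begin{lem}\label{lem:weight}
Given $N$ and $\beta$, the following holds if $\epsilon$ is small enough:
\[
1 \leq v \leq (\tau/t)^{1/4}, \qquad |\nabla v| \leq t^{-1/2}\,v,
\]
and $\sup_Q v \leq 2\inf_Q v$ for each cylinder $Q \subset \{t < \tau\}$ of the form \eqref{Eq:Cyl}.
\end{lem}

\begin{proof}
The function $\psi = \log v$ satisfies
\[
(-D_t - \Delta)\psi = |\nabla\psi|^2 + V - R, \qquad \psi(\cdot,\tau) = 0.
\]
By \eqref{Eq:RmBound} and $\tau \leq \epsilon$, we have $0 \leq V - R \leq C\beta\epsilon/t$ and $|\nabla(V - R)| \leq C\beta\epsilon\,t^{-3/2}$. The maximum principle gives $0 \leq \psi \leq C\beta\epsilon\log(\tau/t)$. By Bochner's formula,
\[
(-D_t - \Delta - 2\nabla\psi\cdot\nabla)|\nabla\psi|^2 \leq -4\Ric(\nabla\psi,\nabla\psi) + 2\nabla\psi\cdot\nabla(V - R).
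\]
Comparison with $b^2/t$, where $b = C\beta\epsilon$ and $C$ is large, yields $|\nabla\psi| \leq b\,t^{-1/2}$. We may assume that $b \leq 1$.

It follows that $|\partial_t\psi + g^{ac}\partial_a\partial_c\psi| \leq Cb/t$. Fix $(x',t')$ and compare $\psi$ on $\RR^n \times [t'/2,t']$ with the barriers
\[
\psi(x',t') \pm Cb\Big(\sqrt{1 + |x - x'|^2/t'} + C\,\frac{t' - t}{t'}\Big).
\]
This gives $|\psi(x',t) - \psi(x',t')| \leq Cb$ for $t'/2 \leq t \leq t'$. The oscillation of $\psi$ on $Q$ is therefore at most $Cb(\sqrt N + \log N)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:energy}}

We will choose first $N$, then $\beta$, and finally $\epsilon_0$. Let $w = \chi v$ and $\omega = \omega(\tau)$. With all time integrals taken over $(0,\tau)$, put
\[
\mathcal{E} = \iint |\Rm|^2 w, \qquad \mathcal{M} = \sup_{0 \leq t \leq \tau}\int |\Sigma|\,w + \int w\,d\mathcal{D}.
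\]
Both are finite, by \eqref{Eq:IBP} and the smoothness of the flow up to $t = 0$.

\medskip
\noindent{\bf Step 1: The error from the cutoff.} By \eqref{Eq:KL} and Lemma \ref{lem:weight},
\[
|\Box^* w - Vw| \leq Cv\,(\zeta^{10} + t^{-1/2}\zeta^{11}) \leq Ct^{-3/4}w + Ct^2.
\]
For the last inequality, consider separately the sets $\{\zeta \geq t^{1/4}\}$ and $\{\zeta < t^{1/4}\}$. Let $u$ be one of the functions $F$, $|\Sigma|$, $\iota\tr\Sigma$. Since $|u| \leq C|\Sigma| \leq C/t$ and $\tau^{1/4} \leq \epsilon$, identity \eqref{Eq:IBP} gives, for $s \leq \tau$,
\begin{equation}\label{Eq:Main}
\Big[\int uw\Big]_0^s + \int_0^s\!\!\int uVw = \int_0^s\!\!\int w\,\Box u + O(\epsilon\mathcal{M} + \omega).
\end{equation}
The implied constant is independent of $N$ and $\beta$. The same argument proves \eqref{Eq:Main} with $(w,V)$ replaced by $(\chi,R)$, because $\Box^* 1 = R$ and $\chi \leq w$.

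\medskip
\noindent{\bf Step 2: Summation over scales.} For each $h = 2^{-j}\tau/(4N)$, $j \geq 1$, take the cylinders \eqref{Eq:Cyl} whose centers $x$ form a maximal $\sqrt{Nh}$-separated subset of $\TT$. The cylinders $Q'$ cover $\TT \times (0,\tau/(4N))$ up to a null set. The cylinders $Q$ lie in $\{t < \tau\}$, and each point belongs to at most $C\log N$ of them.

If $\zeta(x) \geq h^{1/4}$, then $\sup_Q w \leq 4\inf_Q w$ when $\epsilon$ is small, by Lemma \ref{lem:weight} and the Lipschitz continuity of $\zeta$. On such a cylinder we multiply the inequality of Lemma \ref{lem:scale} by $\sup_Q w$. If $\zeta(x) < h^{1/4}$, then $\zeta \leq 2t^{1/4}$ on $Q'$, and so $|\Rm|^2w \leq C$ there. Also, $\iint \kappa^2 w \leq C\tau$, and $w \leq (4N)^{1/4}\chi$ for $t \geq \tau/(4N)$. Summing, we get
\[
\mathcal{E} \leq \frac{C\log N}{\sqrt N}\,\mathcal{E} + C_N\Big(\iint F^2w + \epsilon\mathcal{M} + \omega\Big).
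\]
We now fix $N$ so large that the first term on the right can be absorbed.

Apply \eqref{Eq:Main} with $u = F$. By hypothesis, $Fw = 0$ at $t = 0$. Moreover $V \geq \beta|\Sigma| \geq \beta F$. So \eqref{Eq:Diss} gives
\[
\beta\iint F^2w \leq C_0\,\mathcal{E} + C(\epsilon\mathcal{M} + \omega).
\]
We fix $\beta$ large and combine the last two inequalities to obtain
\begin{equation}\label{Eq:EM}
\mathcal{E} \leq C(\epsilon\mathcal{M} + \omega).
\end{equation}

\medskip
\noindent{\bf Step 3: The bound for $\mathcal{M}$.} Apply \eqref{Eq:Main} with $u = \iota\tr\Sigma$. We have $|\Box u| + |u|V \leq C(|\Rm|^2 + 1)$, and $|\Sigma|\,w \leq \Lambda uw$ at $t = 0$ by \eqref{Eq:K1}. Hence
\[
\int |\Sigma|\,w\,\Big|_{t=0} \leq C\big(m(\tau) + \mathcal{E} + \epsilon\mathcal{M} + \omega\big).
\]
Next, \eqref{Eq:Main} with $u = |\Sigma|$ and the definition of $\mathcal{D}$ give
\[
\mathcal{M} \leq 2\int |\Sigma|\,w\,\Big|_{t=0} + C(\mathcal{E} + \epsilon\mathcal{M} + \omega).
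\]
In view of \eqref{Eq:EM}, these imply $\mathcal{M} \leq C(m(\tau) + \omega)$ if $\epsilon_0$ is small. Finally, \eqref{Eq:Main} for $u = |\Sigma|$ and the pair $(\chi,R)$ gives
\[
m(\tau) \leq m(0) + C(\mathcal{E} + \epsilon\mathcal{M} + \omega) \leq m(0) + C\epsilon\,m(\tau) + C\omega.
\]
Thus $\mathcal{M} \leq C(m_* + \omega)$. Since $w \geq \chi$, this proves \eqref{Eq:Mass}, and \eqref{Eq:Energy} follows from \eqref{Eq:EM}.
\hfill$\Box$

\section{Curvature measures along the flow}\label{Sec:Transport}

Write $G^{ab} = \frac12 Rg^{ab} - \Ric^{ab}$ for the components of $G(\Ric)$ in the flat coordinates.

\begin{prop}\label{prop:transport}
Under the assumptions of Theorem \ref{thm:energy}, let $\phi \in C_c^\infty(B_{1/2})$ with $0 \leq \phi \leq 1$, and set
\[
\eta := C\epsilon\,\big(m(0) + |\kappa|\big) + C_\phi\,\big(1 + m(0)\big)\,\omega(\tau).
\]
If the constants $C$ and $C_\phi$ are large enough, then
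\begin{equation}\label{Eq:TransR}
\Big|\Big[\int \phi R\Big]_0^\tau\Big| \leq \eta.
\end{equation}
If $K$ also satisfies \eqref{Eq:K3}, then
\begin{equation}\label{Eq:TransG}
\Big|\Big[\int \phi\,G^{ab}\Big]_0^\tau\Big| \leq \eta \quad \text{for all } a, b.
\end{equation}
\end{prop}

It matters that the first constant in $\eta$ does not depend on $\phi$. Estimate \eqref{Eq:TransG} is the harder one, because the coordinate frame can turn by a large angle relative to parallel frames as one passes through many scales. Condition \eqref{Eq:K3} is used to show that the Einstein tensor does not detect this rotation.

\begin{proof}
Time integrals are over $(0,\tau)$. By Theorem \ref{thm:energy},
\begin{equation}\label{Eq:Errors}
\iint_{B_1} \big(|\Rm|^2 + |\Sigma|^2\big) + C_\phi\iint_{B_1} t^{-1/2}|\Sigma| = O(\eta).
\end{equation}
Since $|\Box^*\phi - R\phi| \leq C_\phi t^{-1/2}$, estimate \eqref{Eq:TransR} follows from \eqref{Eq:IBP} with $u = R$ and $w = \phi$.

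We turn to \eqref{Eq:TransG}. Fix $\xi \in C_c^\infty(B_1)$ with $0 \leq \xi \leq 1$ and $\xi = 1$ on $B_{1/2}$. Applying \eqref{Eq:IBP} with $u = |\Rm|^2$ and $w = t\xi$, we get
\begin{equation}\label{Eq:GradRm}
\iint t\,\xi\,|\nabla\Rm|^2 \leq C\iint_{B_1} |\Rm|^2 = O(\eta).
\end{equation}

\medskip
\noindent{\bf Step 1: Two families of $1$-forms.} The coordinate functions satisfy $\Box x^a = 0$, so the forms $\theta^a = dx^a$ satisfy $D_t\theta^a = \Delta\theta^a$. Let $Y^a$ solve the backward equation
\[
D_tY^a = -\Delta Y^a \text{ on } \TT \times [0,\tau], \qquad Y^a(\tau) = \theta^a.
\]
For $Y = Y^a$, the maximum principle gives $|Y| \leq 2$. Commuting derivatives, we have
\[
|(D_t + \Delta)\nabla^jY| \leq C\sum_{l=0}^j |\nabla^l\Rm|\,|\nabla^{j-l}Y|, \qquad j = 1,2.
\]
By \eqref{Eq:KL}, \eqref{Eq:RmBound} and the maximum principle,
\begin{equation}\label{Eq:Ybounds}
|\nabla\theta^a| + |\nabla Y| \leq C\epsilon\,t^{-1/2}, \qquad |\nabla^2Y| \leq C\epsilon\,t^{-1}.
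\end{equation}
We claim that
\begin{equation}\label{Eq:J}
\iint t^{-1/2}\,\xi\,|\Sigma|\,|\nabla Y| = O(\eta).
\end{equation}
Indeed, $y = (|\nabla Y|^2 + \epsilon^2)^{1/2}$ satisfies $\Box^*y \leq C|\Rm|\,y + C|\nabla\Rm|$. By \eqref{Eq:Ybounds}, the function $z = t^{1/2}\xi y$ therefore satisfies $0 \leq z \leq C\epsilon\chi$ and
\[
\Box^*z \leq -\tfrac12 t^{-1/2}\xi y + C\xi\big(|\Rm| + t^{1/2}|\nabla\Rm|\big) + Ct^{-1/2}\,\mathbf{1}_{B_1}.
\]
Apply \eqref{Eq:IBP} to the pair $(|\Sigma|, z)$ on $[t_1,\tau]$, and let $t_1 \to 0$. This gives
\begin{align*}
\frac12\iint t^{-1/2}\xi y\,|\Sigma| &\leq C\epsilon\Big(m(\tau) + \int_{\{0<t<\tau\}} \chi\,d\mathcal{D}\Big)\\
&\quad + C\iint_{B_1} \big(|\Sigma|^2 + |\Rm|^2 + t\,\xi|\nabla\Rm|^2 + t^{-1/2}|\Sigma|\big).
\end{align*}
The claim follows from \eqref{Eq:Mass}, \eqref{Eq:Errors} and \eqref{Eq:GradRm}.

\medskip
\noindent{\bf Step 2: Almost conserved quantities.} The tensor $H = G(\Sigma)$ is divergence free and satisfies $|H| \leq C|\Sigma|$ and $|\Box H| \leq C|\Rm|^2$. Let $Y = Y^a$, and let $\gamma$ be $Y^b$ or $\theta^b$. Integrating by parts twice, we find
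\[
\frac{d}{dt}\int \phi\,H(Y,\gamma) = \int \phi\Big(H\big(Y,(D_t + \Delta)\gamma\big) + 2H(\nabla_cY,\nabla^c\gamma)\Big) + \ldots
\]
Here and below, the dots stand for terms whose time integrals are bounded by the left side of \eqref{Eq:Errors}. The second term on the right is bounded by $C\epsilon\int t^{-1/2}\xi\,|\Sigma|\,|\nabla Y|$. The first term vanishes if $\gamma = Y^b$. If $\gamma = \theta^b$, then $\gamma$ is closed, and so
\[
(D_t + \Delta)\gamma = 2\Delta\gamma = 2\,d(\diver\gamma) + 2\Ric(\gamma).
\]
Since $\diver H = 0$, the first term then equals
\[
-2\int \phi\,(\diver\gamma)\,\langle H,\nabla Y\rangle + \ldots,
\]
and this integral obeys the same bound as the second term. By \eqref{Eq:J}, we conclude in both cases that
\begin{equation}\label{Eq:Cons}
\int \phi\,H(Y^a,\gamma)\Big|_{t=0} = \mathcal{I}^{ab}(\tau) + O(\eta), \qquad \text{where } \mathcal{I}^{ab}(t) := \int \phi\,H(\theta^a,\theta^b).
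\end{equation}

\medskip
\noindent{\bf Step 3: Use of \eqref{Eq:K3}.} Consider the matrix
\[
Z^{ab} = \int \phi\,H(\theta^a - Y^a,\theta^b - Y^b)\Big|_{t=0}.
\]
Expanding and using \eqref{Eq:Cons} three times, we obtain
\[
Z^{ab} = \mathcal{I}^{ab}(0) - \mathcal{I}^{ab}(\tau) + O(\eta).
\]
By \eqref{Eq:KL},
\[
\sum_a H(\theta^a,\theta^a) = \frac{n-2}{2}\,(R + n\kappa) + O(\epsilon|\Sigma|),
\]
and the integrals $\int\phi$ and $\int\phi\,g^{ab}$ change by $O(\epsilon)$ along the flow. Hence \eqref{Eq:TransR} and \eqref{Eq:Mass} show that $\tr Z = O(\eta)$. But $Z$ is semidefinite by \eqref{Eq:K3}, so all its entries are $O(\eta)$. Thus $\mathcal{I}^{ab}(0) - \mathcal{I}^{ab}(\tau) = O(\eta)$. Since $H(\theta^a,\theta^b) = G^{ab} + \frac{n-2}{2}\kappa g^{ab}$, this proves \eqref{Eq:TransG}.
\end{proof}

\section{Weak convergence of curvature}\label{Sec:Proofs}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
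The assertions are local, so we work near a compact subset $\Omega$ of a fixed chart. Let $0 < \epsilon \leq \epsilon_0$. For $p \in \Omega$, choose a linear map $L_p$ with $L_p^*\,g(p) = \delta$. Pull back the metrics by $x \mapsto p + rL_px$ and multiply them by $r^{-2}$. This replaces $\kappa$ by $r^2\kappa$. If $r$ is small, depending on $\epsilon$ and $\Omega$, and $i$ is large, then $|r^2\kappa| \leq 1$ and the rescaled metrics are within $\epsilon$ of $\delta$ on $B_3$. Interpolate them with $\delta$ in $B_3 \setminus B_2$, using a fixed cutoff function, to obtain metrics on $\TT$. Let $g_i(t)$ and $g(t)$ be the resulting flows. The flow $g(t)$ does not depend on the sequence, and $g_i(t) \to g(t)$ smoothly for $t > 0$ by property \eqref{P1}.

Apply Theorem \ref{thm:energy} to $g_i(t)$ with $\tau = \epsilon^4$. By \eqref{Eq:RmBound}, the quantities $m_i(\tau)$ and $\omega_i(\tau)$ are bounded independently of $i$. Hence so are $m_i(0)$ and $\int_0^{\epsilon^4}\!\int |\Rm_i|^2\chi$. The first bound shows that the measures
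\[
\mu_i := \big(|\Ric_{g_i}| + |\kappa|\big)\,dv_{g_i}
\]
are locally uniformly bounded. The second bound and Fatou's lemma show that $|\Rm|^2\chi$ is integrable up to $t = 0$ for the limit flow. Consequently,
\begin{equation}\label{Eq:omega0}
\lim_{\tau \to 0}\,\lim_{i \to \infty} \omega_i(\tau) = 0.
\end{equation}

Let $T$ stand for $R$ in case (a), and for the contravariant tensor $(G^{ab})$ in case (b). Consider a subsequence along which $T_{g_i}\,dv_{g_i} \rightharpoonup \nu$ and $\mu_i \rightharpoonup \mu$. Let $(\nu',\mu')$ be a second such pair, coming from any sequence as in the theorem with the same limit $g$. In the rescaled coordinates, Proposition \ref{prop:transport} and \eqref{Eq:omega0} give
\begin{equation}\label{Eq:Compare}
\limsup_{\tau \to 0}\Big|\int \phi\,d\nu - \int \phi\,T_{g(\tau)}\,dv_{g(\tau)}\Big| \leq C\epsilon\,\mu(\overline B_2)
\end{equation}
for all $\phi \in C_c^\infty(B_{1/2})$ with $0 \leq \phi \leq 1$. The same holds for $(\nu',\mu')$, with the same flow $g(\tau)$. We subtract and return to the original chart. Both sides scale in the same way, so
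\[
\Big|\int \phi\,d(\nu - \nu')\Big| \leq C_\Omega\,\epsilon\,(\mu + \mu')\big(p + rL_p\overline B_2\big)
\]
for all smooth $\phi$ supported in $p + rL_pB_{1/2}$ with $0 \leq \phi \leq 1$. Here $C_\Omega$ is independent of $\epsilon$, $r$, $p$ and $\phi$.

Cover $\Omega$ by sets $p + rL_pB_{1/2}$ in such a way that the sets $p + rL_p\overline B_2$ have overlap bounded independently of $r$ and lie in a fixed compact set $\Omega'$. A partition of unity then gives
\[
\Big|\int \phi\,d(\nu - \nu')\Big| \leq C_\Omega\,\epsilon\,(\mu + \mu')(\Omega')
\]
for every smooth $\phi$ supported in $\Omega$ with $0 \leq \phi \leq 1$. Since $\epsilon$ is arbitrary, $\nu = \nu'$. Thus the whole sequence converges, and its limit depends only on $g$.

If $g$ is smooth near $\Omega$, then $g(t)$ is smooth up to $t = 0$. In this case \eqref{Eq:Compare} holds for the pair $(T_g\,dv_g,\,0)$, and the same argument gives $\nu = T_g\,dv_g$.

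Finally, $\Ric_{g_i}$ is a linear function of the components $G^{ab}$ of $g_i$, with coefficients that converge locally uniformly. So convergence of $G^{ab}\,dv_{g_i}$ implies that of $\Ric_{g_i}\,dv_{g_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k \geq 2$ we have $\overline\Gamma_k \subset \overline\Gamma_2 = \{A : |A| \leq \tr A\}$. Let
\[
K = \big\{(n-2)A + (\tr A)\,I : A \in \overline\Gamma_2\big\}.
\]
The hypothesis implies that $\Ric_{g_i} + 2(n-1)\kappa\,g_i$ lies in $K$ for all $i$, or in $-K$ for all $i$. Condition \eqref{Eq:K1} is clear. If $S \in K$ corresponds to $A$, then
\[
G(S) = (n-2)\big((\tr A)\,I - A\big) \geq 0,
\]
which is \eqref{Eq:K3}. If $G(S)$ has a kernel of dimension at least two, then $|A|^2 \geq 2(\tr A)^2$, and so $A = 0$. This gives \eqref{Eq:K2}. The cone $-K$ satisfies the same conditions with $\iota = -1$. The result now follows from Theorem \ref{thm:cone}(b).
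\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (a), take the trace and test with the function $1$.

For (b), we may work in a chart. By Theorem \ref{thm:main} and the uniform convergence of the metrics, the $\Snn$-valued measures $\phi\,g_i^{-1/2}A_{g_i}g_i^{-1/2}\,dv_{g_i}$ converge weakly to the corresponding measure for $g$. Let $\Phi = \sigma_1 - \sigma_k^{1/k}$ on $\overline\Gamma_k$, and $\Phi = +\infty$ elsewhere. By the inequalities of Maclaurin and G\aa rding, $\Phi$ is non-negative and convex. It is also lower semicontinuous and positively homogeneous of degree one. Reshetnyak's lower semicontinuity theorem \cite[Theorem 2.38]{AFP} gives
\[
\int \phi\,\Phi(A_g)\,dv_g \leq \liminf_{i \to \infty}\int \phi\,\Phi(A_{g_i})\,dv_{g_i} < \infty.
\]
Both assertions follow, because the integrals of $\phi\,\sigma_1(A_{g_i})$ converge. The proof for $-A$ is the same.
\end{proof}

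We end with the example which excludes $k = 1$.

\begin{example}\label{ex:k=1}
On the torus $\RR^n/(2\pi\mathbb{Z})^n$, let $f_i = i^{-1}\sin(ix_1)$ and
\[
g_i = dx_1^2 + e^{2f_i}dx_2^2 + e^{-2f_i}dx_3^2 + \sum_{a \geq 4} dx_a^2.
\]
Then $g_i$ converges uniformly to the flat metric, and
\[
R_{g_i} = -2(\partial_1f_i)^2 = -2\cos^2(ix_1).
\]
Thus $A_{g_i} + g_i \in \overline\Gamma_1$ and $A_{g_i} \in -\overline\Gamma_1$. However, $R_{g_i}\,dv_{g_i}$ converges weakly to $-dx$, whereas the limit metric has zero curvature.
\end{example}

\end{document}
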